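\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathbb W_r}
\newcommand{\HS}{\mathscr L^2}
\newcommand{\cP}{\mathscr P}
\newcommand{\cF}{\mathscr F}
\newcommand{\gen}{\mathscr A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
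\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hphi}{\widehat\varphi}

\begin{document}

\title[The Cahn--Hilliard equation with transport noise in one limit]
{The Cahn--Hilliard equation with transport noise:\\ a proof with a single passage to the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary mixture stirred by a turbulent flow can be modelled by the
Cahn--Hilliard equation with transport noise. For singular potentials and for
It\^o or Stratonovich noise, Di Primio, Papini and Scarpa recently obtained
martingale solutions with non-degenerate and with degenerate mobility, and
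well-posedness with constant mobility. Their argument runs through four nested
approximations. We give a short proof based on one sequence of
finite-dimensional equations, one Lyapunov inequality and one passage to the
limit, common to both kinds of mobility. It also yields moments of every order.
The statements are the original ones, once an implicit hypothesis on the domain
is made explicit and three misprints are corrected.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Phase separation in a turbulent flow}
In the model of Cahn and Hilliard \cite{CH}, a binary mixture filling a domain
$\OO$ is described by the difference $\varphi\in[-1,1]$ of the two
concentrations. If the mixture is advected by an incompressible velocity field
that is white in time, one arrives at
\begin{equation}\label{eq:ch}
\begin{cases}
\d\varphi-\div[m(\varphi)\nabla\mu]\,\d t+\kappa\cL\varphi\,\d t
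=\nabla\varphi\cdot\bS\,\d W&\text{in }(0,T)\times\OO,\\
\mu=-\Delta\varphi+F'(\varphi)&\text{in }(0,T)\times\OO,\\
\partial_{\bn}\varphi=m(\varphi)\nabla\mu\cdot\bn=0&\text{on }(0,T)\times\partial\OO,\\
\varphi(0)=\varphi_0&\text{in }\OO.
\end{cases}
\end{equation}
Here $\cL$ is the Stratonovich correction, so that $\kappa=0$ gives It\^o noise
and $\kappa=1$ gives Stratonovich noise. The potential $F$ is singular at
$\pm1$, and the mobility $m$ may vanish there. The main example is
\[
F(x)=\tfrac\theta2[(1+x)\log(1+x)+(1-x)\log(1-x)]+\tfrac{\theta_0}2(1-x^2),
\qquad m(x)=1\quad\text{or}\quad m(x)=1-x^2 .
\]

\subsection{State of the art}
Without noise, the degenerate problem was solved by Elliott and Garcke
\cite{EG}. They combined the energy estimate with a bound on the entropy
$\int_\OO M(\varphi)$, where $M''=1/m$, a device which goes back to Bernis and
Friedman \cite{BF}. Scarpa \cite{Sc} extended the method to multiplicative noise
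vanishing at the pure phases. For the related stochastic thin-film equation we
refer to \cite{FG,GG,DGGG}. For gradient noise with constant mobility and
polynomial potential, see \cite{BCGKW}.

Problem \eqref{eq:ch} was analysed in the above generality by Di Primio, Papini
and Scarpa \cite{DPS}, and we know of no other proof of their results. They
remove in turn a Galerkin projection, a Yosida approximation, a smoothing of
$\bS$, and a regularization of $m$. Each stage has its own estimates and its own
compactness argument. The last two rest on It\^o's formula for the singular
energy in infinite dimensions.

\subsection{Aims and novelties}
Our aim is to prove the two theorems of \cite{DPS} in one stage. The obstacle is
that a Galerkin projection does not commute with nonlinear functions. This
spoils the It\^o correction of the energy, and it spoils the entropy identity
altogether. We show that, for given regularizations of $F$ and $m$, these errors
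are harmless \emph{on the whole Galerkin space} once its dimension is large.
For the energy this is the spectral gap inequality. For the entropy it is the
elementary Lemma~\ref{lem:defect}. We can therefore tie the dimension to the
regularization, and all the a priori estimates reduce to one pointwise inequality
for the generator of a finite-dimensional equation (Lemma~\ref{lem:lyap}). The
field $\bS$ is not smoothed, and It\^o's formula is never applied to a singular
functional.

The other ingredients are known. From \cite{DPS} we take the way the It\^o
correction is absorbed, namely by testing the equation for $\mu$ with
$-\Delta\varphi$ or by using the entropy. The cancellation \eqref{eq:skew}, the
exponential weights and the $V_1^*$-estimate for differences are also used there.
The flux formulation comes from \cite{EG}, and a weighted sum of energy and
entropy serves as a Lyapunov functional in \cite{FG}. The limit is identified by
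the martingale method of \cite{On,HS}. No result of \cite{DPS} is used.

\subsection{Plan of the paper}
Section~\ref{sec:main} contains the setting and the statements.
Section~\ref{sec:ex} proves existence for both kinds of mobility at once.
Section~\ref{sec:uniq} treats constant mobility.

\section{Preliminaries, assumptions and main results}\label{sec:main}

\subsection{Notation and variational setting}
Let $\OO\subset\R^d$, $d\le3$, be a bounded Lipschitz domain, and let $T>0$. On
a stochastic basis $(\Omega,\cF,(\cF_t),\P)$ with the usual conditions,
$W=\sum_k\beta_ku_k$ is a cylindrical Wiener process on a separable Hilbert
space $U$ with orthonormal basis $(u_k)$. The subscripts in $L^p_\cP$ and
$L^p_w$ indicate progressive and weak* measurability, and $\HS$ denotes
Hilbert--Schmidt operators. We put
\[
H=L^2(\OO),\qquad V_1=H^1(\OO),\qquad V_2=\{v\in H^2(\OO):\partial_{\bn}v=0\}.
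\]
Bold letters denote spaces of vector fields. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and norm of $H$ or $\bH$, and $\overline v$
for the mean of $v$. Let $A:V_1\to V_1^*$ be given by
$\ip{Av}\psi=(\nabla v,\nabla\psi)$. Throughout we assume the following.
\begin{enumerate}[label=\textbf{(A0)},leftmargin=1.6cm]
\item If $v\in V_1$ and $Av\in H$, then $v\in V_2$.
\end{enumerate}
This holds if $\OO$ is convex or of class $C^{1,1}$ \cite{Gr}; see also
Remark~\ref{rmk:compare}. By the closed graph theorem,
\begin{equation}\label{eq:ell}
\|v-\overline v\|_{H^2(\OO)}\le C\|\Delta v\|\qquad\forall\,v\in V_2 .
\end{equation}
Let $(e_i)_{i\ge0}\subset V_2$ be an orthonormal basis of $H$ made of
eigenfunctions of $A$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. The
projection $\Pi_\nu$ onto $\operatorname{span}\{e_0,\dots,e_\nu\}$ is orthogonal
in both $H$ and $V_1$, tends strongly to the identity in $V_1$, and satisfies
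\begin{equation}\label{eq:gap}
\|v-\Pi_\nu v\|\le\lambda_\nu^{-1/2}\|\nabla v\|\qquad\forall\,v\in V_1,\ \nu\ge1 .
\end{equation}

\subsection{The potential and the mobility}
\begin{enumerate}[leftmargin=1.6cm]
\item[\textbf{(A1)}] $F=\Psi+R\ge0$. Here $\Psi\in C^2(-1,1)$ is nonnegative and
strongly convex, with $\Psi'(0)=0$ and $\Psi'(x)\to\pm\infty$ as $x\to\pm1$. The
function $R\in C^2(\R)$ has bounded second derivative, and $R'(0)=0$.
\end{enumerate}
We extend $\Psi$ and $F$ to $\pm1$ by their limits, and by $+\infty$ outside
$[-1,1]$. The mobility satisfies one of the next two conditions.
\begin{enumerate}[leftmargin=1.6cm]
\item[\textbf{(A2)$_{\rm nd}$}] $m\in C^0([-1,1])$ and $0<c_m\le m\le C_m$.
\item[\textbf{(A2)$_{\rm d}$}] $m$ is Lipschitz on $[-1,1]$ and $m(\pm1)=0$. On
$(-1,1)$ we have $0<m\le C_m$ and $m\Psi''\ge k_m>0$. The product $mF''$ extends
continuously to $[-1,1]$.
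\end{enumerate}
In the second case $M$ is defined by $M''=1/m$ and $M(0)=M'(0)=0$. Note that
$0\le k_mM\le\Psi$.

\subsection{The transport noise and the Stratonovich correction}
Fix $r>d/2$. Let $\W$ be the space of divergence-free fields in
$\boldsymbol H^r(\OO)$ that are tangent to $\partial\OO$; it is trivial if $d=1$.
Let $C_\infty$ be the norm of the embedding
$\boldsymbol H^r(\OO)\hookrightarrow\boldsymbol L^\infty(\OO)$. The process $\bS$
is progressively measurable with values in $\HS(U,\W)$, and we set
\[
\bs_k=\bS u_k,\qquad B_kv=\bs_k\cdot\nabla v,\qquad S=\sum_k\|\bs_k\|_{\W}^2,
\qquad\ip{\cL v}\psi=\frac12\sum_k(B_kv,B_k\psi).
\]
In the two regimes we assume, respectively:
\begin{enumerate}[leftmargin=1.6cm]
\item[\textbf{(A3)$_{\rm nd}$}] $\E\exp\big(\ell\int_0^TS^2\,\d t\big)<\infty$
for every $\ell\ge1$.
\item[\textbf{(A3)$_{\rm d}$}] $S\le C_{\bS}^2$ a.e.\ for a constant $C_{\bS}$,
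and $C_\infty^2C_{\bS}^2<2k_m$ if $\kappa=0$.
\end{enumerate}
The second condition implies the first. We record three properties of $B_k$.
Since $\bs_k$ is solenoidal and tangent to the boundary,
\begin{equation}\label{eq:skew}
(B_kv,\psi)=-(v,B_k\psi),\qquad(f'(v),B_kv)=\int_\OO\bs_k\cdot\nabla f(v)=0
\end{equation}
for $v,\psi\in V_1$ and $f\in C^2(\R)$ with $f''$ bounded. Next,
\begin{equation}\label{eq:B0}
\sum_k|B_kv|^2\le C_\infty^2S|\nabla v|^2\quad\text{a.e.\ in }\OO,\qquad
|\ip{\cL v}\psi|\le CS\int_\OO|\nabla v||\nabla\psi| .
\end{equation}
Finally, $\nabla B_kv=D^2v\,\bs_k+(D\bs_k)^\top\nabla v$. The space $\W$ embeds
in $\boldsymbol W^{1,3}(\OO)$ if $d=3$, and in $\boldsymbol W^{1,p}(\OO)$ for
some $p>2$ if $d=2$. Hence the H\"older and Sobolev inequalities and
\eqref{eq:ell} give
\begin{equation}\label{eq:B1}
\sum_k\|\nabla B_kv\|^2\le CS\|\Delta v\|^2\qquad\forall\,v\in V_2 .
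\end{equation}

\subsection{Main results: non-degenerate mobility}
In both regimes we look for progressively measurable processes $\varphi$ and
$\bj$ such that, almost surely,
\begin{gather}
\varphi\in C^0([0,T];H)\cap L^\infty(0,T;V_1)\cap L^2(0,T;V_2),\qquad
|\varphi|\le1,\qquad\bj\in L^2(0,T;\bH),\label{eq:reg}\\
(\varphi(t),\psi)+\int_0^t\big[(\bj,\nabla\psi)+\kappa\ip{\cL\varphi}\psi\big]\,\d s
=(\varphi_0,\psi)+\sum_k\int_0^t(B_k\varphi,\psi)\,\d\beta_k\label{eq:weak}
\end{gather}
for all $t\in[0,T]$ and $\psi\in V_1$. Only the law for the flux $\bj$ changes.

\begin{defin}\label{def:nd}
A \emph{probabilistically-strong solution} with non-degenerate mobility is a pair
$(\varphi,\bj)$ on the given basis which satisfies
\eqref{eq:reg}--\eqref{eq:weak} and, almost surely,
\begin{equation}\label{eq:fluxnd}
|\varphi|<1\ \text{a.e.},\qquad\mu:=-\Delta\varphi+F'(\varphi)\in L^2(0,T;V_1),
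\qquad\bj=m(\varphi)\nabla\mu .
\end{equation}
A \emph{probabilistically-weak solution} is such a pair on some other basis, with
$W$ replaced by a cylindrical Wiener process $\widehat W$, and $\bS$ by a
progressively measurable $\widehat\bS$ having the same law on
$L^2(0,T;\HS(U,\W))$.
\end{defin}

The solutions we construct satisfy, on their own probability space and for every
$p\in[2,\infty)$,
\begin{equation}\label{eq:mom}
\begin{gathered}
\varphi\in L^p_\cP\big(\Omega;C^0([0,T];H)\cap L^2(0,T;V_2)\big)
\cap L^p_w(\Omega;L^\infty(0,T;V_1)),\\
\bj\in L^p_\cP(\Omega;L^2(0,T;\bH)),\qquad
\sup_{t\le T}\|F(\varphi(t))\|_{L^1(\OO)}\in L^p(\Omega).
\end{gathered}
\end{equation}

\begin{thm}\label{th:nd}
Let $\kappa\in\{0,1\}$, assume \textup{(A0), (A1), (A2)$_{\rm nd}$,
(A3)$_{\rm nd}$}, and let
\begin{equation}\label{eq:init}
\varphi_0\in V_1,\qquad F(\varphi_0)\in L^1(\OO),\qquad\overline{\varphi_0}\in(-1,1).
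\end{equation}
\begin{enumerate}[(i)]
\item There is a probabilistically-weak solution satisfying \eqref{eq:mom} and
$\mu\in L^p_\cP(\Omega;L^2(0,T;V_1))$ for every $p\in[2,\infty)$.
\item If $m$ is constant, there is exactly one probabilistically-strong solution,
and it has the same integrability.
\item Let $m$ be constant. Let $\varphi_1,\varphi_2$ be the solutions for data
$(\varphi_{0,1},\bS_1)$, $(\varphi_{0,2},\bS_2)$ as above, with
$\overline{\varphi_{0,1}}=\overline{\varphi_{0,2}}$. Then, for $2\le p<q<\infty$,
\begin{multline*}
\qquad\|\varphi_1-\varphi_2\|_{L^p(\Omega;C^0([0,T];V_1^*)\cap L^2(0,T;V_1))}
\le C\Big[\|\varphi_{0,1}-\varphi_{0,2}\|_{V_1^*}\\
+\kappa\|\bS_1-\bS_2\|_{L^q(\Omega;L^2(0,T;\HS(U,\W)))}
+\|\bS_1-\bS_2\|_{L^q(\Omega;L^2(0,T;\HS(U,\bH)))}\Big].
\end{multline*}
The constant depends on $p$ and $q$. It depends on the data only through
$\|\varphi_{0,2}\|_{V_1}$, $\|F(\varphi_{0,2})\|_{L^1(\OO)}$ and the moments in
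\textup{(A3)$_{\rm nd}$}.
\end{enumerate}
\end{thm}

\subsection{Main results: degenerate mobility}
\begin{defin}
Solutions with degenerate mobility are defined as in Definition~\ref{def:nd},
with \eqref{eq:fluxnd} replaced by the following. Almost surely, for a.e.\ $t$
and all $\bz\in\boldsymbol V_1$ with $\bz\cdot\bn=0$ on $\partial\OO$,
\begin{equation}\label{eq:fluxd}
(\bj,\bz)=\int_\OO m(\varphi)\Delta\varphi\div\bz
+\int_\OO\big[m'(\varphi)\Delta\varphi+(mF'')(\varphi)\big]\nabla\varphi\cdot\bz .
\end{equation}
As usual, $m'(\varphi)\nabla\varphi$ stands for $\nabla m(\varphi)$.
\end{defin}

\begin{thm}\label{th:d}
Let $\kappa\in\{0,1\}$, assume \textup{(A0), (A1), (A2)$_{\rm d}$,
(A3)$_{\rm d}$}, and let $\varphi_0\in V_1$ with $F(\varphi_0)\in L^1(\OO)$. Then
there is a probabilistically-weak solution satisfying \eqref{eq:mom} and
$\sup_{t\le T}\|M(\varphi(t))\|_{L^1(\OO)}\in L^p(\Omega)$ for every
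$p\in[2,\infty)$. If $F(x)\to+\infty$ or $M(x)\to+\infty$ as $|x|\to1$, then
$|\varphi|<1$ a.e.
\end{thm}

\begin{remark}[Comparison with \cite{DPS}]\label{rmk:compare}
In the non-degenerate case, \cite{DPS} also assumes that
$\sup_t\|\bS(t)\|_{\HS(U,\bH)}\in L^q(\Omega)$ for some $q>2$, and states moments
only of order below $q$. We need neither restriction. In four other places we
follow the proofs of \cite{DPS} rather than the printed statements.
\begin{enumerate}[(a)]
\item The domain is only said to be Lipschitz there, but the proofs use
$e_i\in V_2$ and \eqref{eq:ell}, which together are equivalent to (A0). The
hypothesis cannot simply be dropped. A plane sector with a re-entrant corner has
a bounded Neumann eigenfunction $e\notin H^2(\OO)$, with eigenvalue $\lambda>0$.
Take $\bS=0$, $m=1$, $F'(x)=x$ near $0$, and $\varphi_0=\varepsilon e$ with
$\varepsilon$ small. By the estimate of Subsection~\ref{ssec:diff}, which does not
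use (A0), the only possible solution is
$\exp(-\lambda(\lambda+1)t)\varphi_0$. It is not in $L^2(0,T;V_2)$.
\item For $\kappa=0$ the smallness condition is printed as
$C_{\bS}<2k_m/C_\infty^2$, whereas the proof invokes $C_\infty^2C_{\bS}^2<2k_m$.
The printed form could always be achieved by rescaling time, so we read it as a
missing square. We claim nothing for $\kappa=0$ and $C_\infty^2C_{\bS}^2\ge2k_m$.
\item The condition $\bz\cdot\bn=0$ appears in the proof but not in the
definition. Without it, \eqref{eq:fluxd} lacks a boundary term.
\item The bound on $M(\varphi)$ is printed in $V_1$ and proved in $L^1(\OO)$. A
bound in $L^\infty(0,T;V_1)$ would force $M(\varphi_0)\in V_1$, which is not
assumed.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{th:nd}(i) and Theorem \ref{th:d}}\label{sec:ex}

Constants $C$ never depend on the index $n$, on $t$, or on $\omega$. Only the
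restriction of $R$ to $[-1,1]$ matters, and only up to an additive constant. We
may therefore assume that $R\ge0$ and that $R,R',R''$ are bounded. We extend $m$
continuously to $\R$, by a constant on each side of $[-1,1]$. Note that
$|\overline{\varphi_0}|\le1$ in both regimes.

\subsection{The approximated problem}

\subsubsection{Two facts on superposition}
The first is due to Marcus and Mizel \cite{MM}; we recall the short proof.

\begin{lem}\label{lem:MM}
If $f:\R\to\R$ is Lipschitz, then $v\mapsto f(v)$ is continuous on $V_1$ and on
$L^2(0,T;V_1)$.
\end{lem}
\begin{proof}
Let $h(x)=\int_0^x(f')^2$, and let $v_i\to v$ in $V_1$. The sequences $f(v_i)$
and $h(v_i)$ are bounded in $V_1$ and converge in $H$, so they converge weakly in
$V_1$. By the chain rule,
\[
\|\nabla f(v_i)\|^2=(\nabla h(v_i),\nabla v_i)\to(\nabla h(v),\nabla v)=\|\nabla f(v)\|^2 .
\]
Thus $f(v_i)\to f(v)$ strongly. The same argument applies in $L^2(0,T;V_1)$.
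\end{proof}

The second fact is what makes the entropy usable at the Galerkin level.

\begin{lem}\label{lem:defect}
Let $f\in C^1(\R)$, with $f'$ equal to one constant $c$ outside $[-1,1]$, and let
$\varepsilon>0$. For all large $\nu$,
\[
\|\nabla(f(v)-\Pi_\nu f(v))\|^2\le\varepsilon(1+\|\Delta v\|^2)
\qquad\text{whenever }v=\Pi_\nu v\text{ and }|\overline v|\le1 .
\]
\end{lem}
\begin{proof}
As $v=\Pi_\nu v$, we may replace $f(x)$ by $f(x)-cx$ and assume $c=0$. Then
$h(x)=\int_0^x(f')^2$ is bounded, and the left-hand side is at most
\[
\|\nabla f(v)\|^2=-(h(v),\Delta v)\le C_f\|\Delta v\| .
\]
This settles the case $\|\Delta v\|\ge C_f/\varepsilon$. The set of $v\in V_2$
with $|\overline v|\le1$ and $\|\Delta v\|\le C_f/\varepsilon$ is relatively
compact in $V_1$. By Lemma~\ref{lem:MM}, so is its image under $f$. On that
image, $\Pi_\nu$ converges to the identity uniformly in $V_1$.
\end{proof}

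\subsubsection{Regularization of the coefficients}
For $n\ge1$ we define $m_n$, $\Psi_n$ and $M_n$ on $\R$, with
$\Psi_n(0)=\Psi(0)$ and $\Psi_n'(0)=M_n(0)=M_n'(0)=0$.
\begin{itemize}
\item \emph{Non-degenerate case.} Take Lipschitz functions
$m_n:\R\to[c_m,C_m]$ converging uniformly to $m$, with $m_n=m$ if $m$ is
constant. Let $\Psi_n''=\chi_n\Psi''$, where the $\chi_n\ge0$ are continuous,
compactly supported in $(-1,1)$, and increase to $1$ there. Let $M_n=0$.
\item \emph{Degenerate case.} Let $\vartheta\ge k_m$ be the continuous extension
of $m\Psi''$ to $\R$ that is constant on each side of $[-1,1]$. Put
\[
m_n=m+\frac1n,\qquad\Psi_n''=\frac{\vartheta}{m_n},\qquad M_n''=\frac1{m_n}.
\]
Then $k_mM_n''\le\Psi_n''$, and hence $k_mM_n\le\Psi_n$.
\end{itemize}
Set $F_n=\Psi_n+R$. In both cases the functions $\Psi_n''\ge0$ are bounded and
continuous, increase with $n$, and converge to $\Psi''$ on $(-1,1)$. With the
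convention $|\Psi'|=+\infty$ outside $(-1,1)$, monotone convergence and (A1) give
\begin{equation}\label{eq:mono}
\Psi_n\uparrow\Psi\ \text{ and }\ |\Psi_n'|\uparrow|\Psi'|\ \text{ on }\R,\qquad
\Psi_n'\to\Psi'\ \text{ locally uniformly in }(-1,1).
\end{equation}

\subsubsection{Choice of the dimension}
Write $P_n=\Pi_{\nu(n)}$, $Q_n=\mathrm{Id}-P_n$ and $H_n=P_nH$. We choose
$\nu(n)$ strictly increasing and so large that
\begin{gather}
\|\Psi_n''\|_\infty+\|F_n''\|_\infty+\|M_n''\|_\infty\le n^{-1}\lambda_{\nu(n)}^{1/2},
\label{eq:nu1}\\
\|\nabla Q_nM_n'(v)\|^2\le n^{-2}(1+\|\Delta v\|^2)
\qquad\text{for all }v\in H_n\text{ with }|\overline v|\le1 .\label{eq:nu2}
\end{gather}
The second requirement can be met by Lemma~\ref{lem:defect}, because $M_n''$ has
the same constant value on both sides of $[-1,1]$.

Let $f\in\{F_n,M_n\}$ and $v\in H_n$. By \eqref{eq:gap}, \eqref{eq:nu1} and
\eqref{eq:skew},
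\begin{equation}\label{eq:err1}
\|Q_nf'(v)\|\le n^{-1}\|\nabla v\|,\qquad
|(P_nf'(v),B_kv)|=|(Q_nf'(v),B_kv)|\le\|\nabla v\|\|B_kv\| .
\end{equation}
Similarly, for $g\in V_1$ we have
$\int_\OO f''(v)(|P_ng|^2-g^2)\le2\|f''\|_\infty\|Q_ng\|\|g\|\le2\|\nabla g\|\|g\|$.
Taking $g=B_kv$ and using \eqref{eq:B0}--\eqref{eq:B1}, we find
\begin{equation}\label{eq:err2}
\sum_k\int_\OO f''(v)|P_nB_kv|^2\le\sum_k\int_\OO f''(v)|B_kv|^2
+CS\|\Delta v\|\|\nabla v\| .
\end{equation}

\subsubsection{The Galerkin equation}
For $v\in H_n$ put $\mu_n(v)=-\Delta v+P_nF_n'(v)$ and
$\bj_n(v)=m_n(v)\nabla\mu_n(v)$. Let $\varphi_n$ be the $H_n$-valued process such
that, for all $\psi\in H_n$,
\begin{equation}\label{eq:gal}
(\varphi_n(t),\psi)+\int_0^t\big[(\bj_n(\varphi_n),\nabla\psi)
+\kappa\ip{\cL\varphi_n}\psi\big]\,\d s
=(\varphi_0,\psi)+\sum_k\int_0^t(B_k\varphi_n,\psi)\,\d\beta_k .
\end{equation}
This is a stochastic differential equation in finite dimensions. Its drift is
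locally Lipschitz and of linear growth, with constants proportional to $1+S$. Its
diffusion coefficient is linear, with norm at most a multiple of $\sqrt S$. Since
$S\in L^1(0,T)$ almost surely, there is a unique continuous adapted solution on
$[0,T]$. The choice $\psi=1$ gives $\overline{\varphi_n}=\overline{\varphi_0}$.

For $\Phi\in C^2(H_n)$ with gradient $\Phi'(v)\in H_n$, It\^o's formula reads
\begin{gather*}
\d\Phi(\varphi_n)=\gen\Phi(\varphi_n)\,\d t+\sum_k(\Phi'(\varphi_n),B_k\varphi_n)\,\d\beta_k,\\
\gen\Phi(v)=-(\bj_n(v),\nabla\Phi'(v))-\kappa\ip{\cL v}{\Phi'(v)}
+\frac12\sum_k\Phi''(v)[P_nB_kv,P_nB_kv].
\end{gather*}

\subsection{Uniform estimates}

\subsubsection{The Lyapunov inequality}
For $v\in H_n$ define the energy and the entropy
\[
\cE_n(v)=1+\frac12\|\nabla v\|^2+\int_\OO F_n(v),\qquad\cM_n(v)=\int_\OO M_n(v).
\]
Their gradients are $\mu_n(v)$ and $P_nM_n'(v)$. We also set
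\[
D=\int_\OO m_n(v)|\nabla\mu_n(v)|^2,\qquad Y=\int_\OO\Psi_n''(v)|\nabla v|^2,\qquad
Z=\int_\OO\frac{|\nabla v|^2}{m_n(v)} .
\]

\begin{lem}\label{lem:lyap}
For every $N\ge1$ there are $K,C_N\ge0$ and $n_N$ such that, for $n\ge n_N$, the
functional $\cV=\cE_n+K\cM_n$ satisfies
\[
\gen\cV+\tfrac14D+N(1+S)\|\Delta v\|^2\le C_N(1+S^2)\cV
\qquad\text{for all }v\in H_n\text{ with }|\overline v|\le1 .
\]
\end{lem}
\begin{proof}
\emph{The energy estimate.} Since $\Delta v\in H_n$, we have
$(\nabla\mu_n,\nabla v)=\|\Delta v\|^2+\int_\OO F_n''(v)|\nabla v|^2$. Therefore
\begin{equation}\label{eq:test}
\|\Delta v\|^2+Y\le(\nabla\mu_n,\nabla v)+C\|\nabla v\|^2,\qquad
\int_\OO|\nabla\mu_n||\nabla v|\le\sqrt{DZ},\qquad\|\nabla v\|^2\le CZ .
\end{equation}
By \eqref{eq:B0}, \eqref{eq:B1} and \eqref{eq:err2},
\begin{align*}
\gen\cE_n+D&=-\kappa\ip{\cL v}{\mu_n}
+\frac12\sum_k\Big[\|\nabla P_nB_kv\|^2+\int_\OO F_n''(v)|P_nB_kv|^2\Big]\\
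&\le CS\big(\sqrt{DZ}+\|\Delta v\|^2+Y+\|\nabla v\|^2\big).
\end{align*}
With \eqref{eq:test}, this gives
$\gen\cE_n+D+N(1+S)\|\Delta v\|^2\le CN(1+S)(\sqrt{DZ}+Z)$. By Young's inequality,
\begin{equation}\label{eq:energy}
\gen\cE_n+\tfrac12D+N(1+S)\|\Delta v\|^2\le C_N'(1+S^2)Z .
\end{equation}
In the non-degenerate case $Z\le2\cE_n/c_m$, and the lemma follows with $K=0$.

\emph{The entropy estimate.} In the degenerate case $S\le C_{\bS}^2$. Write
$P_nM_n'(v)=M_n'(v)-Q_nM_n'(v)$ and $\rho=\|\nabla Q_nM_n'(v)\|$. We have
\[
(\bj_n,\nabla M_n'(v))=(\nabla\mu_n,\nabla v),\qquad
\ip{\cL v}{M_n'(v)}=\frac12\sum_k\int_\OO M_n''(v)|B_kv|^2\le\frac12C_\infty^2C_{\bS}^2Z .
\]
Since $\|\bj_n\|\le C\sqrt D$, it follows from \eqref{eq:B0} and \eqref{eq:err2}
that
\[
\gen\cM_n\le-(\nabla\mu_n,\nabla v)+\frac{1-\kappa}2C_\infty^2C_{\bS}^2Z
+C\big(\sqrt D+\|\nabla v\|\big)\rho+C\|\Delta v\|\|\nabla v\| .
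\]
By (A3)$_{\rm d}$, the number $k_*=k_m-\frac{1-\kappa}2C_\infty^2C_{\bS}^2$ is
positive. Using \eqref{eq:test} and $Y\ge k_mZ$, we get
\[
\gen\cM_n+k_*Z+\|\Delta v\|^2\le C\big(\sqrt D+\|\nabla v\|\big)\rho
+C\|\Delta v\|\|\nabla v\|+C\|\nabla v\|^2 .
\]
Now $\rho^2\le n^{-2}(1+\|\Delta v\|^2)$ by \eqref{eq:nu2}, so Young's inequality
yields
\begin{equation}\label{eq:entropy}
\gen\cM_n+k_*Z\le Cn^{-2}D+C\cE_n .
\end{equation}
Multiply \eqref{eq:entropy} by $K=C_N'(1+C_{\bS}^4)/k_*$ and add it to
\eqref{eq:energy}. The terms in $Z$ cancel, and the claim follows as soon as
$KCn^{-2}\le\frac14$.
\end{proof}

\subsubsection{Moment bounds}
The next lemma is a version of the stochastic Gronwall inequality (compare
\cite{Sch}). We use it again in Section~\ref{sec:uniq}.

\begin{lem}\label{lem:gron}
For each $p>1$ there is $N_p>0$ with the following property. Let $\cU\ge0$
satisfy $\d\cU=b\,\d t+\d I$, where $\cU(0)$ is deterministic and $I$ is a
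continuous local martingale. Let $b$ and $a,f,g\ge0$ be progressively measurable
with integrable paths, and suppose that
\[
\d\langle I\rangle\le\cU g\,\d t,\qquad b+N_pg\le a\,\cU+f .
\]
Then, for $1\le\ell<p$,
\[
\Big\|\sup_{t\le T}\cU\Big\|_{L^\ell(\Omega)}\le
2\Big\|\exp\int_0^Ta\,\d t\Big\|_{L^{\ell p/(p-\ell)}(\Omega)}\,\eta,\qquad
\eta:=\cU(0)+\Big\|\int_0^Tf\,\d t\Big\|_{L^p(\Omega)} .
\]
\end{lem}
\begin{proof}
Let $c_p$ be the constant in the Burkholder--Davis--Gundy inequality
$\|\sup|I|\|_{L^p}\le c_p\|\langle I\rangle_T^{1/2}\|_{L^p}$, and let
$N_p=4c_p^2$. With $\Lambda(t)=\exp(-\int_0^ta)$,
\[
\Lambda(t)\cU(t)+N_p\int_0^t\Lambda g\,\d s\le\cU(0)+\int_0^tf\,\d s+\int_0^t\Lambda\,\d I .
\]
Let $\tau\le T$ be a stopping time up to which $\cU$ and $\int_0^\cdot g$ are
bounded. Let $x$ be the larger of the $L^p(\Omega)$-norms of
$\sup_{t\le\tau}\Lambda\cU$ and of $N_p\int_0^\tau\Lambda g$. The quadratic
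variation of the last integral at time $\tau$ is at most
$(\sup_{t\le\tau}\Lambda\cU)\int_0^\tau\Lambda g$. Hence
$x\le\eta+c_pN_p^{-1/2}x=\eta+x/2$, that is, $x\le2\eta$. Let $\tau\uparrow T$,
and remove the weight $\Lambda$ by H\"older's inequality.
\end{proof}

For a path $v\in C^0([0,T];H_n)$ put
\[
\Gamma_n(v)=\sup_{t\le T}\cE_n(v(t))+\int_0^T\big(D+\|\Delta v\|^2\big)\,\d t .
\]

\begin{prop}\label{prop:mom}
For every $\ell\ge1$ we have $\limsup_n\E\,\Gamma_n(\varphi_n)^\ell<\infty$.
\end{prop}
\begin{proof}
Let $p=2\ell$, and take $\cV$ from Lemma~\ref{lem:lyap} with
$N=1+4C_\infty^2N_p$. By \eqref{eq:err1},
\[
|(\cV'(v),B_kv)|\le\big(\|\Delta v\|+(1+K)\|\nabla v\|\big)\|B_kv\| .
\]
Since $\|\nabla v\|^2\le2\cV$, it follows that
\[
\sum_k(\cV'(v),B_kv)^2\le\cV g,\qquad
g:=4C_\infty^2S\big(\|\Delta v\|^2+(1+K)^2\|\nabla v\|^2\big).
\]
For $n\ge n_N$, Lemma~\ref{lem:lyap} now shows that
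\[
\cU(t)=\cV(\varphi_n(t))+\int_0^t\big(\tfrac14D+\|\Delta\varphi_n\|^2\big)\,\d s
\]
satisfies the hypotheses of Lemma~\ref{lem:gron}, with $f=0$ and
$a=C_\ell(1+S^2)$. All moments of $\exp\int_0^Ta$ are finite, and
$\Gamma_n(\varphi_n)\le5\sup_t\cU$. It remains to bound $\cU(0)$. We have
$\cM_n\le C\cE_n$ and $\|\nabla P_n\varphi_0\|\le\|\nabla\varphi_0\|$. Finally,
by \eqref{eq:mono}, \eqref{eq:gap} and \eqref{eq:nu1},
\[
\int_\OO\Psi_n(P_n\varphi_0)\le\int_\OO\Psi_n(\varphi_0)
+2\|\Psi_n''\|_\infty\|\varphi_0\|\|Q_n\varphi_0\|
\le\int_\OO\Psi(\varphi_0)+2\|\varphi_0\|\|\nabla\varphi_0\| .\qedhere
\]
\end{proof}

Discarding finitely many $n$, we assume from now on that
$\gamma_n:=\Gamma_n(\varphi_n)$ is bounded in $L^8(\Omega)$.

\subsection{Passage to the limit}

\subsubsection{Tightness of the laws}\label{ssec:tight}
Test \eqref{eq:gal} with $P_n\psi$, where $\|\psi\|_{V_1}\le1$, and use
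\eqref{eq:B0}. Over a time interval of length $\delta$, the drift moves
$\varphi_n$ in $V_1^*$ by at most
$C(\delta\gamma_n)^{1/2}(1+\|S\|_{L^2(0,T)})$. Over the same interval, the
$H$-valued martingale part has quadratic variation at most
$C\delta^{1/2}\gamma_n\|S\|_{L^2(0,T)}$. Therefore
\[
\E\|\varphi_n(t)-\varphi_n(t')\|_{V_1^*}^8\le C|t-t'|^2 .
\]
By Kolmogorov's criterion and the bound on $\gamma_n$, the sequence $(\varphi_n)$
is bounded in probability in $C^{1/10}([0,T];V_1^*)\cap L^\infty(0,T;V_1)$.
Bounded subsets of this space are relatively compact in $C^0([0,T];H)$, by the
Arzel\`a--Ascoli theorem and the inequality
$\|v\|^2\le\|v\|_{V_1}\|v\|_{V_1^*}$. So the laws of $\varphi_n$ are tight in
$C^0([0,T];H)$.

\subsubsection{Identification of the flux}
This step is deterministic. In the statement, $n$ may run along any subsequence.

\begin{lem}\label{lem:limit}
Let $v_n\in C^0([0,T];H_n)$ have mean $\overline{\varphi_0}$ at all times.
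Suppose that $v_n\to v$ in $C^0([0,T];H)$ and $\Gamma_n(v_n)\to\gamma<\infty$.
Then $|v|\le1$, $\bj_n(v_n)\wto\bj$ in $L^2(0,T;\bH)$ for some $\bj$, and
\begin{equation}\label{eq:path}
\sup_{t\le T}\Big(\|v(t)\|_{V_1}^2+\int_\OO\Psi(v(t))\Big)
+\|v\|_{L^2(0,T;V_2)}^2+\|\bj\|_{L^2(0,T;\bH)}^2\le C\gamma .
\end{equation}
In the non-degenerate case $(v,\bj)$ satisfies \eqref{eq:fluxnd}, with
$\|\mu\|_{L^2(0,T;V_1)}\le C\gamma$. In the degenerate case it satisfies
\eqref{eq:fluxd}.
\end{lem}
\begin{proof}
The sequence $(v_n)$ is bounded in $L^\infty(0,T;V_1)\cap L^2(0,T;V_2)$. By
interpolation, $v_n\to v$ in $L^2(0,T;V_1)$. Also $\|\bj_n(v_n)\|^2\le CD$. Each
of \eqref{eq:fluxnd} and \eqref{eq:fluxd} determines $\bj$ from $v$, so we may
pass to a subsequence and assume that $\bj_n(v_n)\wto\bj$ and $v_n\to v$ a.e.

For $i\le n$ we have $\int_\OO\Psi_i(v_n(t))\le\Gamma_n(v_n)$ by \eqref{eq:mono}.
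Letting $n\to\infty$ and then $i\to\infty$, we get $\int_\OO\Psi(v(t))\le\gamma$
for every $t$. In particular $|v|\le1$. The rest of \eqref{eq:path} follows by
weak lower semicontinuity. Below we write $\mu_n=\mu_n(v_n)$. By \eqref{eq:err1},
\begin{equation}\label{eq:mun}
\mu_n=-\Delta v_n+F_n'(v_n)-q_n,\qquad
q_n:=Q_nF_n'(v_n)\to0\ \text{ in }L^2(0,T;H).
\end{equation}

\emph{Non-degenerate case.} Here
$\|\nabla\mu_n\|_{L^2(0,T;\bH)}^2\le\Gamma_n(v_n)/c_m$. We bound the mean of
$\mu_n$ in the classical way (see \cite{MZ}). Fix
$x_0\in(|\overline{\varphi_0}|,1)$ and put $c=x_0-|\overline{\varphi_0}|$.
Considering $|x|\ge x_0$ and $|x|<x_0$ separately, we see that
\[
\Psi_n'(x)(x-\overline{\varphi_0})\ge c|\Psi_n'(x)|-C\qquad\forall\,x\in\R .
\]
Test \eqref{eq:mun} with $v_n-\overline{\varphi_0}$, which lies in $H_n$ and has
zero mean. By Poincar\'e's inequality,
\[
|\overline{\mu_n}|\le C+C\|\Psi_n'(v_n)\|_{L^1(\OO)}
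\le C(1+\|\nabla\mu_n\|)(1+\|\nabla v_n\|).
\]
Hence $\|\mu_n\|_{L^2(0,T;V_1)}\le C\Gamma_n(v_n)$. By \eqref{eq:mun},
$\Psi_n'(v_n)$ is then bounded in $L^2(0,T;H)$.

For each $i$ we have $|\Psi_i'(v)|\le\liminf_n|\Psi_n'(v_n)|$ a.e. By
\eqref{eq:mono} and Fatou's lemma, $|\Psi'(v)|\in L^2(0,T;H)$, and so $|v|<1$ a.e.
Consequently $F_n'(v_n)\to F'(v)$ a.e., and therefore weakly in $L^2(0,T;H)$.
Thus $\mu_n\wto\mu=-\Delta v+F'(v)$ in $L^2(0,T;V_1)$. As $m_n(v_n)\to m(v)$
boundedly and a.e., we conclude that $\bj=m(v)\nabla\mu$.

\emph{Degenerate case.} Let $\bz\in\boldsymbol V_1$ with $\bz\cdot\bn=0$. Using
\eqref{eq:mun} and integrating by parts, we obtain
\begin{equation}\label{eq:jn}
(\bj_n(v_n),\bz)=\big(\Delta v_n+q_n,\ m_n(v_n)\div\bz+\nabla m(v_n)\cdot\bz\big)
+\big((m_nF_n'')(v_n)\nabla v_n,\bz\big).
\end{equation}
The functions $m_nF_n''=\vartheta+m_nR''$ converge uniformly to a bounded
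continuous function, which equals $mF''$ on $[-1,1]$. By Lemma~\ref{lem:MM},
$\nabla m(v_n)\to\nabla m(v)$ in $L^2(0,T;\bH)$. This sequence is bounded in
$L^2(0,T;\boldsymbol L^6(\OO))$, so it also converges in
$L^2(0,T;\boldsymbol L^3(\OO))$. Since $\bz\in\boldsymbol L^6(\OO)$,
\[
m_n(v_n)\div\bz+\nabla m(v_n)\cdot\bz\to m(v)\div\bz+\nabla m(v)\cdot\bz
\qquad\text{in }L^2(0,T;H).
\]
Moreover, $\Delta v_n+q_n\wto\Delta v$ in $L^2(0,T;H)$. So \eqref{eq:jn} passes
to the limit weakly in $L^1(0,T)$ and gives \eqref{eq:fluxd}. By separability,
the exceptional set of times can be chosen independently of $\bz$.
\end{proof}

\subsubsection{Identification of the limit solution}\label{ssec:ident}
The laws of $(\varphi_n,\gamma_n,\bS,(\beta_k)_k)$ are tight in the Polish space
\[
C^0([0,T];H)\times\R\times L^2(0,T;\HS(U,\W))\times C^0([0,T])^{\mathbb N}.
\]
By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies
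on a probability space $(\widehat\Omega,\widehat\cF,\widehat\P)$ such that
\[
(\hphi_n,\widehat\gamma_n,\widehat\bS_n,(\widehat\beta_{n,k})_k)\to
(\hphi,\widehat\gamma,\widehat\bS,(\widehat\beta_k)_k)\qquad\text{almost surely.}
\]
The process $\widehat\bS$ has the law of $\bS$. By equality of laws, $\hphi_n$ is
$H_n$-valued, has mean $\overline{\varphi_0}$, and satisfies
$\Gamma_n(\hphi_n)=\widehat\gamma_n$. Hence Lemma~\ref{lem:limit} applies to
almost every path, and it provides a flux $\widehat\bj$. By Fatou's lemma and
Proposition~\ref{prop:mom}, $\widehat\gamma$ has moments of all orders. So the
lemma gives \eqref{eq:reg}, the law for the flux, \eqref{eq:mom}, and the bound
on $\widehat\mu$ in the non-degenerate case.

Let $(\widehat\cF_t)$ be the usual augmentation of the filtration generated by
the continuous process
$\Theta=(\hphi,\int_0^\cdot\widehat\bS\,\d s,(\widehat\beta_k)_k)$. Define
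$\Theta_n$ likewise. Taking left difference quotients of its primitive, we see
that $\widehat\bS$ has a progressively measurable version. The same holds for
$\widehat\bj$ and $\widehat\mu$, since for a.e.\ $t$ their values are fixed Borel
functions of $\hphi(t)$.

It remains to prove \eqref{eq:weak}. Fix $\psi=e_i$, and let $n$ be so large that
$\psi\in H_n$. Denote by $\widehat\cL_n$ and $\widehat\bs_{n,k}$ the objects built
from $\widehat\bS_n$, and put
\[
I_n(t)=(\hphi_n(t)-\varphi_0,\psi)+\int_0^t\big[(\bj_n(\hphi_n),\nabla\psi)
+\kappa\ip{\widehat\cL_n\hphi_n}\psi\big]\,\d s,\qquad
g_{n,k}=-(\hphi_n,\widehat\bs_{n,k}\cdot\nabla\psi).
\]
Define $I$ and $g_k$ in the same way from $(\hphi,\widehat\bj,\widehat\bS)$.
Almost surely, $(g_{n,k})_k\to(g_k)_k$ in $L^2(0,T;\ell^2)$, and $I_n(t)\to I(t)$
for all $t$. For the corrector term, note that $\nabla\hphi_n\to\nabla\hphi$
weakly* in $L^\infty(0,T;\bH)$, while
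$\sum_k\widehat\bs_{n,k}(\widehat\bs_{n,k}\cdot\nabla\psi)$ converges strongly in
$L^1(0,T;\bH)$.

Let $X_n$ be any of the processes
\[
\widehat\beta_{n,k},\qquad\widehat\beta_{n,k}\widehat\beta_{n,l}-\delta_{kl}t,\qquad
I_n,\qquad I_n^2-\int_0^t\sum_kg_{n,k}^2\,\d s,\qquad
I_n\widehat\beta_{n,k}-\int_0^tg_{n,k}\,\d s .
\]
By \eqref{eq:gal} and \eqref{eq:skew}, its counterpart on $\Omega$ is a local
martingale. The counterpart of $I_n$ has quadratic variation at most
$C_\psi\gamma_n\int_0^TS$. By the Burkholder--Davis--Gundy inequality, all these
counterparts are therefore martingales, bounded in $L^2(\Omega)$ uniformly in
$n$. Thus
\[
\widehat\E\big[(X_n(t)-X_n(t'))\,\Phi(\Theta_n|_{[0,t']})\big]=0
\]
for $t'<t$ and every bounded continuous $\Phi$. By Vitali's theorem this identity
passes to the limit, so the five limit processes are continuous
$(\widehat\cF_t)$-martingales. By L\'evy's theorem,
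$\widehat W=\sum_k\widehat\beta_ku_k$ is a cylindrical Wiener process. Moreover,
\[
\langle I\rangle=\int_0^\cdot\sum_kg_k^2\,\d s,\qquad
\langle I,\widehat\beta_k\rangle=\int_0^\cdot g_k\,\d s .
\]
Hence $I-\sum_k\int_0^\cdot g_k\,\d\widehat\beta_k$ starts from $0$ and has zero
quadratic variation, so it vanishes. In view of \eqref{eq:skew}, this is
\eqref{eq:weak} for $\psi=e_i$. It extends to all $\psi\in V_1$ by density.

This proves Theorem~\ref{th:nd}(i) and the existence part of Theorem~\ref{th:d}.
The bound on $M(\hphi)$ follows from \eqref{eq:path} and $k_mM\le\Psi$. If $F$ or
$M$ is infinite at $\pm1$, the integrability of $F(\hphi)$ or $M(\hphi)$ forces
$|\hphi|<1$ a.e. The proof of Theorem~\ref{th:d} is complete.\qed

\section{Proof of Theorem \ref{th:nd}(ii) and (iii)}\label{sec:uniq}

In this section $m$ is a positive constant. On the zero-mean subspace of $V_1^*$
we use the equivalent Hilbert norm $\|v\|_*=\|\nabla A^{-1}v\|$, where $A^{-1}v$
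is taken with zero mean. If $v\in V_1$ has zero mean, then
$\|v\|^2\le\|v\|_*\|\nabla v\|$. By \eqref{eq:skew}, we also have
$\|\bs\cdot\nabla v\|_*\le\|v\bs\|$ for all $\bs\in\W$ and $v\in V_1$.

\subsection{Pathwise uniqueness}\label{ssec:diff}
Let $\varphi_1,\varphi_2$ be solutions on the same basis, driven by the same
Wiener process, with data as in (iii). An index $1$ or $2$ marks the objects
attached to them. The difference $\varphi=\varphi_1-\varphi_2$ has zero mean. Put
\[
h=\|\bS_1-\bS_2\|_{\HS(U,\bH)}^2,\qquad w=\|\bS_1-\bS_2\|_{\HS(U,\W)}^2,\qquad
G_k=\bs_k^1\cdot\nabla\varphi+(\bs_k^1-\bs_k^2)\cdot\nabla\varphi_2 .
\]
By \eqref{eq:weak}, $\varphi$ is an It\^o process in $V_1^*$. It\^o's formula for
the square of a Hilbert norm shows that
$\cU(t)=\|\varphi(t)\|_*^2+m\int_0^t\|\nabla\varphi\|^2\,\d s$ satisfies
$\d\cU=b\,\d t+2\sum_k(G_k,\varphi)_*\,\d\beta_k$, where
\[
b=m\|\nabla\varphi\|^2-2m(\mu_1-\mu_2,\varphi)
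-2\kappa\ip{\cL_1\varphi_1-\cL_2\varphi_2}{A^{-1}\varphi}+\sum_k\|G_k\|_*^2 .
\]
The martingale part has bracket at most $\cU g\,\d t$, with
$g=4\sum_k\|G_k\|_*^2$. Since $\Psi$ is convex and $|\varphi_2|\le1$, we have
\begin{align*}
(\mu_1-\mu_2,\varphi)&\ge\|\nabla\varphi\|^2-C\|\varphi\|_*\|\nabla\varphi\|,\\
\sum_k\|G_k\|_*^2&\le CS_1\|\varphi\|_*\|\nabla\varphi\|+2h,\\
|\ip{\cL_1\varphi_1-\cL_2\varphi_2}{A^{-1}\varphi}|
&\le C\big(S_1\|\nabla\varphi\|+\sqrt{(S_1+S_2)w}\,\|\nabla\varphi_2\|\big)\|\varphi\|_* .
\end{align*}
By Young's inequality, for every $N\ge0$,
\begin{equation}\label{eq:diff}
b+Ng\le C_N(1+S_1^2+S_2^2)\,\cU+f,\qquad
f:=C_N\big(h+\kappa w\|\nabla\varphi_2\|^2\big).
\end{equation}
If the data coincide, then $f=0$ and $\cU(0)=0$. Lemma~\ref{lem:gron} then gives
$\varphi_1=\varphi_2$.

\subsection{Probabilistically-strong solutions}
We use the criterion of Gy\"ongy and Krylov \cite[Lemma~1.1]{GK}. A sequence of
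random variables in a Polish space converges in probability if, for any two of
its subsequences, the joint laws have a subsequence converging weakly to a
measure carried by the diagonal.

Given two subsequences of $(\varphi_n)$, run the argument of
Subsection~\ref{ssec:ident} with both pairs $(\varphi_n,\gamma_n)$ in the tuple
and both processes in $\Theta$. This yields two solutions on one basis, with the
same $\varphi_0$, $\widehat\bS$ and $\widehat W$. They coincide by pathwise
uniqueness. Hence $\varphi_n$ converges in probability in $C^0([0,T];H)$, on the
original space, to an adapted process $\varphi$.

Pass to a subsequence converging almost surely. For $\psi=e_i$, the integrands
$(B_k\varphi_n,\psi)=-(\varphi_n,B_k\psi)$ in \eqref{eq:gal} converge in
$L^2(0,T;\ell^2)$ almost surely. Along a further subsequence, the stochastic
integrals therefore converge uniformly in $t$, almost surely, for every $i$. Let
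$\gamma=\liminf\gamma_n$ along this subsequence. It has all moments, by Fatou's
lemma and Proposition~\ref{prop:mom}.

For almost every $\omega$, apply Lemma~\ref{lem:limit} along indices for which
$\gamma_n(\omega)\to\gamma(\omega)$, and pass to the limit in \eqref{eq:gal}.
This gives \eqref{eq:reg}--\eqref{eq:mom} and the bound on $\mu$. Progressive
measurability of $\mu$ and $\bj$ follows as before. Part (ii) is proved.

\subsection{Continuous dependence}
Let $2\le p<p'<q$. Apply Lemma~\ref{lem:gron} to \eqref{eq:diff}, with the
exponents $p/2<p'/2$. By (A3)$_{\rm nd}$,
\[
\Big\|\sup_{t\le T}\cU\Big\|_{L^{p/2}(\Omega)}\le
C\|\varphi_{0,1}-\varphi_{0,2}\|_*^2+C\Big\|\int_0^Tf\,\d t\Big\|_{L^{p'/2}(\Omega)} .
\]
By (ii), $\sup_t\|\nabla\varphi_2(t)\|$ has moments of all orders. The proof of
Proposition~\ref{prop:mom} bounds them in terms of the quantities listed in
(iii). So H\"older's inequality gives
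\[
\Big\|\int_0^Tf\,\d t\Big\|_{L^{p'/2}(\Omega)}\le
C\Big\|\int_0^Th\,\d t\Big\|_{L^{q/2}(\Omega)}
+C\kappa\Big\|\int_0^Tw\,\d t\Big\|_{L^{q/2}(\Omega)} .
\]
Taking square roots and using Poincar\'e's inequality, we obtain (iii). The proof
of Theorem~\ref{th:nd} is complete.\qed

\begin{thebibliography}{99}
\bibitem{BCGKW} S.~Bau, G.~Chiusole, S.~Geiss, K.~Klioba and T.~Werner,
\emph{The stochastic Cahn--Hilliard equation in critical spaces},
arXiv:2608.21014 (2026).
\bibitem{BF} F.~Bernis and A.~Friedman, \emph{Higher order nonlinear degenerate
parabolic equations}, J. Differential Equations 83 (1990), 179--206.
\bibitem{CH} J.~W.~Cahn and J.~E.~Hilliard, \emph{Free energy of a nonuniform
system. I. Interfacial free energy}, J. Chem. Phys. 28 (1958), 258--267.
\bibitem{DGGG} K.~Dareiotis, B.~Gess, M.~V.~Gnann and G.~Gr\"un,
\emph{Non-negative martingale solutions to the stochastic thin-film equation with
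nonlinear gradient noise}, Arch. Ration. Mech. Anal. 242 (2021), 179--234.
\bibitem{DPS} A.~Di Primio, A.~Papini and L.~Scarpa, \emph{Stochastic phase
separation driven by transport noise}, arXiv preprint (July 2026).
\bibitem{EG} C.~M.~Elliott and H.~Garcke, \emph{On the Cahn--Hilliard equation
with degenerate mobility}, SIAM J. Math. Anal. 27 (1996), 404--423.
\bibitem{FG} J.~Fischer and G.~Gr\"un, \emph{Existence of positive solutions to
stochastic thin-film equations}, SIAM J. Math. Anal. 50 (2018), 411--455.
\bibitem{GG} B.~Gess and M.~V.~Gnann, \emph{The stochastic thin-film equation:
existence of nonnegative martingale solutions}, Stochastic Process. Appl. 130
(2020), 7260--7302.
\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman,
Boston, 1985.
\bibitem{GK} I.~Gy\"ongy and N.~Krylov, \emph{Existence of strong solutions for
It\^o's stochastic equations via approximations}, Probab. Theory Related Fields
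105 (1996), 143--158.
\bibitem{HS} M.~Hofmanov\'a and J.~Seidler, \emph{On weak solutions of stochastic
differential equations}, Stoch. Anal. Appl. 30 (2012), 100--121.
\bibitem{MM} M.~Marcus and V.~J.~Mizel, \emph{Every superposition operator
mapping one Sobolev space into another is continuous}, J. Funct. Anal. 33 (1979),
217--229.
\bibitem{MZ} A.~Miranville and S.~Zelik, \emph{Robust exponential attractors for
Cahn--Hilliard type equations with singular potentials}, Math. Methods Appl. Sci.
27 (2004), 545--582.
\bibitem{On} M.~Ondrej\'at, \emph{Stochastic nonlinear wave equations in local
Sobolev spaces}, Electron. J. Probab. 15 (2010), 1041--1091.
\bibitem{Sc} L.~Scarpa, \emph{The stochastic Cahn--Hilliard equation with
degenerate mobility and logarithmic potential}, Nonlinearity 34 (2021),
3813--3857.
\bibitem{Sch} M.~Scheutzow, \emph{A stochastic Gronwall lemma}, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. 16 (2013), 1350019.
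\end{thebibliography}

\end{document}
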